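\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=28mm,right=28mm,top=25mm,bottom=25mm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\tikzset{band/.style={line width=2.2pt,gray}}

\begin{document}

\title[Sharpness of the Morton-Franks-Williams inequality]{A short proof of the sharpness criterion\\ for the Morton-Franks-Williams inequality\\ for positive diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alekseev's characterisation of the positive diagrams that attain the Morton-Franks-Williams bound for the degree of the HOMFLY-PT polynomial. Castles and resolution trees are replaced by a single local move, a positive and one-sided version of Vogel's move, which preserves the extreme coefficient of the polynomial. The only facts about the polynomial that the proof uses are its definition and the bound itself.
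\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a polynomial invariant certifies that a link diagram is as simple as possible.

The model result is the first Tait conjecture. L.~Kauffman, K.~Murasugi, and M.~Thistlethwaite \cite{Kau87,Mur87,Thi87} used the Jones polynomial to show that a reduced alternating diagram has the least possible number of crossings. For positive\footnote{An oriented diagram is {\it positive} if it has no negative crossings.} diagrams, a similar role is played by the HOMFLY-PT polynomial $\P\in\mathbb{Z}[a^{\pm1},z^{\pm1}]$.

Let ${\rm Cr}(\D)$, $\omega(\D)$, and $s(\D)$ be the number of crossings, the writhe, and the number of Seifert circles of an oriented diagram $\D$. By the work of H.~Morton \cite{Mor86} and of J.~Franks and R.~Williams \cite{FW87}, every such diagram satisfies
\begin{align}
\tag{U}\label{U} &\deg_z^+\P(\D)\leqslant {\rm Cr}(\D)-s(\D)+1,\\
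\tag{L}\label{L} &\deg_a^-\P(\D)\geqslant \omega(\D)-s(\D)+1,\\
\tag{R}\label{R} &\deg_a^+\P(\D)\leqslant \omega(\D)+s(\D)-1,
\end{align}
where $\deg^+$ and $\deg^-$ denote the highest and the lowest degree. If all three bounds are attained, then $\D$ minimizes both the number of crossings and the number of Seifert circles, and the latter minimum is the braid index \cite{Yam87}. A positive diagram always attains \eqref{U} and \eqref{L} (see \cite{Cro89,Yok92}), so only \eqref{R} is in question.

\subsection{Main result}

Consider the following transformations. Each takes place in a disk in which the diagram is a braid, and $\sigma_i$ denotes a positive crossing:
\[
\underset{\text{shackle move}}{1\ \longrightarrow\ \sigma_1^2},\qquad\qquad
\underset{\text{crossing doubling}}{\sigma_1\ \longrightarrow\ \sigma_1^2},\qquad\qquad
\underset{\text{Artin move}}{\sigma_1\sigma_2\sigma_1\ \longleftrightarrow\ \sigma_2\sigma_1\sigma_2}.
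\]
We give a new proof of the following theorem of I.~Alekseev \cite[Theorem 1.1]{Ale22}.

\begin{theorem}\label{Main}
A positive diagram attains the bound \eqref{R} if and only if it can be obtained from a zero-crossing diagram by shackle moves, crossing doublings, and Artin moves.
\end{theorem}

The diagram may be disconnected. As in the proofs of \cite{Ale22}, trivial\footnote{A component of a diagram is {\it trivial} if it passes through no crossings.} components are disregarded: they may be deleted or inserted, so they never obstruct a move. Section \ref{Trivial} shows that the statement requires such a convention.

\subsection{Earlier work and the present proof}

For closed positive braids, the theorem is due to J.~Gonz\'alez-Meneses and P.~M.~G.~Manch\'on \cite{GMM14}. They apply the skein relation at fragments $\sigma_i^2$ until only permutation braids remain. For a general diagram, the difficulty is to find such a fragment.

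The argument in \cite{Ale22}, the only earlier one that we know of, adapts the machinery of Y.~Diao, G.~Hetyei, and P.~Liu \cite{DHL19}. It attaches a castle to a base point, finds a base point whose castle has no traps, and builds resolution trees from such points. It then quotes from \cite{DHL19} a description of the leaves that contribute to the highest degree. Both implications of the theorem depend on this description.

We use none of these constructions. Our main tool is the {\it clasp move}, which is P.~Vogel's braiding move \cite{Vog90} with both new crossings made positive. It changes the link, but it preserves the extreme coefficient of $\P$. Moreover, if it is performed only on the {\it left} of Seifert circles, it creates no fragments $\sigma_1^2$ or $\sigma_2\sigma_1\sigma_2$ in the diagrams that matter. Once no such move is possible, all crossings of some innermost Seifert circle lie in one braid fragment, and the proof ends with a glance at a braid word. Non-negativity of the extreme coefficient comes out of the same induction.

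Several ingredients are borrowed. The outer induction is that of \cite{GMM14,Ale22}. The idea of exhausting the Artin moves of one direction, and then descending from level to level to find a double crossing, is taken from \cite[Section 4.1]{Ale22}. The final destabilization is as in \cite[Section 2]{GMM14}, and the normalization of the extreme coefficient is T.~K\'alm\'an's \cite{Kal09}. Our count of pairs of circles is a variant of the usual termination argument for Vogel's algorithm \cite{Vog90,Tra98}. Positive clasps that merge two Seifert circles were used by L.~Buchanan \cite{Buc23} in a study of the Jones polynomial. The two properties of the clasp move stated above are, to our knowledge, new.

Section 2 contains three lemmas on diagrams, and Section 3 lists the properties of the extreme coefficient. Theorem \ref{Main} is proved in Section 4.

\section{Link diagrams and their faces}

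All diagrams are non-empty and oriented, and lie on the oriented two-sphere. Smooth every crossing of a diagram and mark its place by a short arc, called a {\it band}. The Seifert circles and the bands form the {\it picture} of the diagram. A positive diagram is determined by its picture.

Each Seifert circle bounds a {\it left disk} and a {\it right disk}. Every band runs from the right side of one circle to the left side of another; we say that it {\it leaves} the first and {\it enters} the second. A disk is {\it empty} if its interior contains no Seifert circles, and hence no bands. A {\it kink} is a Seifert circle that bounds an empty disk and meets exactly one band.

The components of the complement of the picture are called {\it faces}. A face {\it touches a circle from the left} if it is adjacent to the circle and lies in its left disk.

In a braid fragment, strands are directed upwards and numbered from the left, and words are read from the bottom. The picture of a fragment consists of vertical segments and horizontal bands. The segments belong to distinct Seifert circles, since a horizontal line cannot cross one circle twice from left to right without crossing back.

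\subsection{Narrow faces}

\begin{definition}
A face is {\it narrow} if it is a disk bounded by two distinct bands and two arcs of Seifert circles, and the following holds. The arc that has the face on its left contains no ends of other bands, and the arc that has the face on its right contains at most one.
\end{definition}

Thus a narrow face is precisely the face enclosed by a fragment $\sigma_1^2$ or $\sigma_2\sigma_1\sigma_2$ (see Fig.~\ref{Narrow}). The face enclosed by $\sigma_1\sigma_2\sigma_1$ is not narrow.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\fill[blue!12] (0,0.4) rectangle (0.9,1.4);
\draw[band] (0,0.4)--(0.9,0.4) (0,1.4)--(0.9,1.4);
\foreach \x in {0,0.9} {\draw[->] (\x,0)--(\x,1.9);}
\fill[blue!12] (4.4,0.4) rectangle (5.3,1.4);
\draw[band] (4.4,0.4)--(5.3,0.4) (4.4,1.4)--(5.3,1.4) (3.5,0.9)--(4.4,0.9);
\foreach \x in {3.5,4.4,5.3} {\draw[->] (\x,0)--(\x,1.9);}
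\end{tikzpicture}
\caption{The two kinds of narrow faces. Bands are grey.}
\label{Narrow}
\end{figure}

\begin{lemma}\label{Termination}
There is no infinite sequence of Artin moves $\sigma_2\sigma_1\sigma_2\to\sigma_1\sigma_2\sigma_1$.
\end{lemma}

\begin{proof}
Count the pairs consisting of a Seifert circle and a band in its right disk. The move keeps the Seifert circles, and its net effect is to transfer one band from the right of the middle circle to its left. So the count drops by one.
\end{proof}

\subsection{Clasp moves}

Suppose a face $f$ of a positive diagram touches two different Seifert circles $A$ and $B$ from the left. Join them by an arc $\alpha$ in $f$, push $A$ along $\alpha$ across $B$, and make both new crossings positive. We call this a {\it clasp move}.

Its effect on the picture is shown in Fig.~\ref{Clasp}. The circles $A$ and $B$ are fused, along a neck around $\alpha$, into one circle $M$. A small circle $Y$ with an empty right disk appears inside the neck, and two new bands join $Y$ to the two sides of the neck.

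\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,1.3)--(0,-1.3);
\draw[->] (2,-1.3)--(2,1.3);
\draw[dashed] (0,0)--(2,0);
\node at (1,0.22) {$\alpha$};
\node at (1,-0.8) {$f$};
\node at (-0.3,1.1) {$B$};
\node at (2.3,1.1) {$A$};
\draw[->] (3.1,0)--(4.1,0);
\draw[band] (6,0.35)--(6,0.7) (6,-0.35)--(6,-0.7);
\draw[->,rounded corners=8pt] (5,1.3)--(5,0.7)--(7,0.7)--(7,1.3);
\draw[->,rounded corners=8pt] (7,-1.3)--(7,-0.7)--(5,-0.7)--(5,-1.3);
\draw (6,0) circle (0.35);
\draw[->] (6.35,0.02)--(6.35,-0.1);
\node at (6,0) {$Y$};
\node at (7.35,1.1) {$M$};
\node at (7.35,-1.1) {$M$};
\end{tikzpicture}
\caption{A clasp move.}
\label{Clasp}
\end{figure}

Let $N(\D)$ be the number of ordered pairs of distinct Seifert circles of $\D$ in which the first lies in the right disk of the second.

\begin{lemma}\label{ClaspLemma}
Let $\D'$ be obtained from a positive diagram $\D$ by a clasp move.
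\begin{enumerate}
\item[(i)] We have $s(\D')=s(\D)$ and $N(\D')=N(\D)+1$.
\item[(ii)] If $\D$ has no trivial components, kinks, or narrow faces, then $\D'$ has no trivial components or narrow faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The circles $A,B$ are replaced by $M,Y$. All four lie on the same side of any other circle, so the number of circles to the right of that circle does not change. The right disks of $A$ and $B$ are disjoint. The right disk of $M$ contains the circles of these two disks together with $Y$, and the right disk of $Y$ is empty.

(ii) Both $M$ and $Y$ meet bands, so no trivial component appears. The new face inside $Y$ is not narrow. The only old faces that change are $f$ and the two faces that lie across $A$ and $B$ from the ends of $\alpha$.

The face $f$ is cut along $\alpha$ into one or two faces. Each of them lies on the left of a side of the neck, and a new band ends on that side. So none of them is narrow.

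The face across $A$ acquires half of the neck, so both new bands lie on its boundary. If it became narrow, these would be its two bands, and its arc on $M$ would run all the way around $A$. Then the right disk of $A$ would be empty, and $A$ would meet at most one band. Thus $A$ would be a trivial component or a kink, contrary to the assumption. The same applies to $B$.
\end{proof}

\subsection{Boxes}

\begin{definition}
A {\it box} for a Seifert circle $C$ is a rectangle in the sphere such that:
\begin{enumerate}
\item[(1)] the picture meets it in the picture of a braid, whose first segment is the left side of the rectangle and lies on $C$, and the right side of the rectangle misses the picture;
\item[(2)] it contains all bands that leave $C$.
\end{enumerate}
\end{definition}

Bands that enter $C$ lie outside the box, although they may end on its left side. If no band leaves $C$, then a thin collar on the right of an arc of $C$ is a box for $C$.

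\begin{lemma}\label{BoxLemma}
Suppose no face touches two different Seifert circles from the left. Then some Seifert circle with an empty left disk has a box.
\end{lemma}

\begin{proof}
If a band leaves one circle and enters another, then the left disk of the second strictly contains that of the first. So no band leaves a circle whose left disk is maximal under inclusion, and such a circle has a box. Among all circles that have a box, let $C$ be one with a minimal left disk. Suppose this disk is not empty.

Let $U$ be the component of the complement of the Seifert circles that is adjacent to $C$ on the left. Call the other boundary circles of $U$ {\it children}. The faces on the two sides of a band both touch from the left the circle that the band enters. So if one of them touches $C$ from the left, then, by the hypothesis, the band enters $C$ and the other face touches $C$ as well. Since $U$ is connected, every face in $U$ touches $C$ from the left, and therefore touches no child from the left.

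It follows that $U$ lies on the right of every child. Hence the left disk of a child is smaller than that of $C$, and every band that leaves a child enters $C$. By the choice of $C$, no child has a box. In particular, at least one band leaves each child.

No band leaves $C$ outside its box. So we may slide the ends of the entering bands along $C$, without changing the order of the ends on $C$, until they all lie on the left side of the box. To each child assign the shortest interval of this side that contains the ends of its bands. Choose a child $B$ whose interval $I$ is minimal under inclusion.

If $I$ is not a point, then the left disk of $B$ and the two extreme bands leaving $B$ cut the left disk of $C$ into two parts. Let $S$ be the part adjacent to $I$. A child lying in $S$ would have a smaller interval than $I$, so there is none. Thus $S$ is a strip between $I$ and an arc of $B$, and the bands in it are exactly those that leave $B$. If $I$ is a point, let $S$ be a thin strip around the only band that leaves $B$.

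Cut the box horizontally just below and just above $I$, and attach $S$, slightly lengthened, to the middle piece (see Fig.~\ref{Box}). The result is a box for $B$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\fill[blue!12] (-0.9,0.9) rectangle (0,1.9);
\draw[thin] (0,0) rectangle (2.3,3);
\draw[band] (0,0.35)--(0.9,0.35) (0,1.55)--(0.9,1.55) (0,2.7)--(0.9,2.7)
            (0.9,1.2)--(1.8,1.2) (0.9,2.4)--(1.8,2.4)
            (-0.9,0.9)--(0,0.9) (-0.9,1.9)--(0,1.9);
\foreach \x in {0,0.9,1.8} {\draw[->] (\x,-0.2)--(\x,3.35);}
\draw[rounded corners=6pt] (-2,0.4) rectangle (-0.9,2.5);
\draw[->] (-2,1.5)--(-2,1.35);
\draw[dashed,blue] (-0.9,0.7)--(2.3,0.7)--(2.3,2.1)--(-0.9,2.1);
\node at (-0.45,1.4) {$S$};
\node at (-2.3,2.2) {$B$};
\node at (-0.3,3.15) {$C$};
\end{tikzpicture}
\caption{From a box for $C$ to a box for $B$ (dashed).}
\label{Box}
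\end{figure}

\section{Skein relation and the extreme coefficient}

The HOMFLY-PT polynomial is the invariant of oriented links that equals $1$ on the unknot and satisfies
\[
\P(\D_+)=a^2\,\P(\D_-)+az\,\P(\D_0).
\]
Here $\D_+$, $\D_-$, and $\D_0$ agree except at one place, where they have a positive crossing, a negative crossing, and the oriented smoothing. This relation implies that adding a trivial component multiplies $\P$ by $(a^{-1}-a)z^{-1}$. Put
\[
\Q(\D):=(-z)^{s(\D)-1}\cdot\bigl(\text{the coefficient of } a^{\omega(\D)+s(\D)-1}\text{ in }\P(\D)\bigr).
\]
Thus $\D$ attains the bound \eqref{R} if and only if $\Q(\D)\neq0$.

\begin{lemma}\label{Properties}
The polynomial $\Q$ has the following properties.
\begin{enumerate}
\item[(i)] It depends only on the link, the writhe, and the number of Seifert circles. In particular, Artin moves preserve it.
\item[(ii)] Adding a trivial component preserves it, and it equals $1$ on zero-crossing diagrams.
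\item[(iii)] If $\D$ has a kink whose crossing is positive, then $\Q(\D)=0$.
\item[(iv)] If $\D$ contains a fragment $\sigma_1^2$, and $\D^{(0)}$ and $\D^{(1)}$ are obtained by replacing it with $1$ and with $\sigma_1$, then
\begin{equation}\label{Square}
\Q(\D)=\Q(\D^{(0)})+z\,\Q(\D^{(1)}).
\end{equation}
\item[(v)] Clasp moves preserve it.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is clear, and (ii) follows from \eqref{R} and the factor $(a^{-1}-a)z^{-1}$. In (iii), a first Reidemeister move removes the kink and lowers both $\omega$ and $s$ by one. Applying \eqref{R} to the new diagram gives $\deg_a^+\P(\D)\leqslant\omega(\D)+s(\D)-3$.

The diagrams $\D_+$, $\D_-$, $\D_0$ have the same Seifert circles, and $\omega(\D_+)=\omega(\D_-)+2=\omega(\D_0)+1$. Hence
\begin{equation}\label{Skein}
\Q(\D_+)=\Q(\D_-)+z\,\Q(\D_0).
\end{equation}
Applied at a crossing of $\sigma_1^2$, this gives (iv), in view of (i).

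For (v), let $\D'$ be obtained from $\D$ by a clasp move, and apply \eqref{Skein} at one of the new crossings, so that $\D_+=\D'$. The diagram $\D_-$ differs from $\D$ by a second Reidemeister move and has the same $\omega$ and $s$. Thus $\Q(\D_-)=\Q(\D)$. In $\D_0$ the circle $Y$ is a kink, so $\Q(\D_0)=0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

The theorem rests on the following statement, which is proved in Section \ref{KeyProof}.

\begin{lemma}\label{Key}
If a positive diagram $\D$ has no trivial components and $\Q(\D)\neq0$, then $\D$ has a narrow face.
\end{lemma}

Call a diagram {\it constructible} if it can be obtained from a zero-crossing diagram by the three moves. We show by induction on ${\rm Cr}(\D)$ that for every positive diagram $\D$:
\begin{enumerate}
\item[(a)] the coefficients of $\Q(\D)$ are non-negative;
\item[(b)] if $\Q(\D)\neq0$, then $\D$ is constructible.
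\end{enumerate}

Both assertions hold if ${\rm Cr}(\D)=0$ or $\Q(\D)=0$, so assume that neither is the case. Delete the trivial components of $\D$, and apply moves $\sigma_2\sigma_1\sigma_2\to\sigma_1\sigma_2\sigma_1$ as long as possible. The process stops by Lemma \ref{Termination}. It creates no trivial components and does not affect ${\rm Cr}$, $\Q$, or constructibility, so we keep the name $\D$ for the result.

By Lemma \ref{Key}, $\D$ has a narrow face. Since no fragment $\sigma_2\sigma_1\sigma_2$ remains, this face comes from a fragment $\sigma_1^2$. The diagrams $\D^{(0)}$ and $\D^{(1)}$ in \eqref{Square} are positive and have fewer crossings, which gives (a). Moreover, $\Q$ is non-zero on at least one of them, and that one is constructible by induction. The diagram $\D$ is obtained from $\D^{(0)}$ by a shackle move and from $\D^{(1)}$ by a crossing doubling. This gives (b).

Conversely, $\Q=1$ on zero-crossing diagrams, and Artin moves preserve $\Q$. By \eqref{Square} and (a), a shackle move or a crossing doubling takes a positive diagram with $\Q\neq0$ to another such diagram. So every constructible diagram has $\Q\neq0$, and the theorem follows. \qed

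\subsection{Proof of Lemma \ref{Key}}\label{KeyProof}

Suppose there is a counterexample, that is, a positive diagram with $\Q\neq0$ that has no trivial components and no narrow faces. By Lemma \ref{Properties}(iii), it has no kinks either.

\medskip

{\bf Step 1}. Fix the number $s$ of Seifert circles of some counterexample. Since $N\leqslant s^2$, we can choose a counterexample $\D$ with $s$ Seifert circles for which $N(\D)$ is maximal. By Lemmas \ref{ClaspLemma} and \ref{Properties}(v), a clasp move would produce a counterexample with the same $s$ and a larger $N$. Hence no face of $\D$ touches two different Seifert circles from the left.

By Lemma \ref{BoxLemma}, some circle $C$ with an empty left disk has a box. Widen the box slightly to the left. Inside it, $\D$ is a positive braid word $w$, and the letters $\sigma_1$ of $w$ account for all bands that meet $C$. There is at least one such letter, because $C$ is not a trivial component.

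\medskip

{\bf Step 2}. We claim that, for every $j$, a letter $\sigma_{j+1}$ occurs between any two letters $\sigma_j$ of $w$.

Otherwise, take the least $j$ for which this fails, and two consecutive occurrences of $\sigma_j$ with no $\sigma_{j+1}$ between them. At most one letter $\sigma_{j-1}$ occurs between them, since two such letters would violate the claim for $j-1$. So the face between the two bands $\sigma_j$ is narrow, a contradiction.

\medskip

{\bf Step 3}. Follow the strand of $w$ that starts at the bottom left. It moves to the right at the first letter $\sigma_1$. Whenever it has moved to the right at a letter $\sigma_j$, its next crossing, if any, is $\sigma_j$ or $\sigma_{j+1}$, and Step 2 excludes $\sigma_j$. So the strand moves only to the right, through $k\geqslant1$ crossings.

These crossings are positive, so the strand passes over at each of them. We can therefore slide it over the other strands to the top of the box. This gives an equality of braids
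\[
w=u\,\sigma_1\sigma_2\cdots\sigma_k,
\]
where $u$ is a positive word in $\sigma_2,\sigma_3,\ldots$ with $k$ fewer letters than $w$. Replacing $w$ by the right-hand side preserves the link, the writhe, and the Seifert circles, and it turns $C$ into a kink. By Lemma \ref{Properties}(i) and (iii), we get $\Q(\D)=0$, a contradiction. \qed

\subsection{A remark on trivial components}\label{Trivial}

The convention on trivial components cannot be dropped, even for connected diagrams. Take a circle $C$ whose left disk contains three circles $X,Y,Z$ with empty left disks. Join each of them to $C$ by two bands, with the ends on $C$ in the cyclic order $X,Y,Y,X,Z,Z$. The corresponding positive diagram represents a connected sum of three Hopf links, and Lemma \ref{Properties} gives $\Q=1$.

Suppose now that a move is allowed only in a disk that contains nothing but its fragment, and try to undo the moves. No Artin move is ever available, because no circle has bands on both sides. The two bands of $X$ never enclose a narrow face, because $Y$ lies on one side of them and $Z$ on the other. So these two bands can be removed only if $Y$ or $Z$ is disregarded after it has become trivial.

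\begin{thebibliography}{GMM14}
\bibitem[Ale22]{Ale22} I. Alekseev, {\it Sharpness of the Morton-Franks-Williams inequality for positive knots and links}, arXiv:2211.16434.
\bibitem[Buc23]{Buc23} L. Buchanan, {\it A pair of Jones polynomial positivity obstructions}, arXiv:2303.13481.
\bibitem[Cro89]{Cro89} P. R. Cromwell, {\it Homogeneous links}, J. London Math. Soc. (2) 39 (1989), 535--552.
\bibitem[DHL19]{DHL19} Y. Diao, G. Hetyei, P. Liu, {\it The braid index of reduced alternating links}, Math. Proc. Cambridge Philos. Soc., 2019.
\bibitem[FW87]{FW87} J. Franks, R. F. Williams, {\it Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.
\bibitem[GMM14]{GMM14} J. Gonz\'alez-Meneses, P. M. G. Manch\'on, {\it Closures of positive braids and the Morton-Franks-Williams inequality}, Topology Appl. 174 (2014), 14--24.
\bibitem[Kal09]{Kal09} T. K\'alm\'an, {\it Inner products on the Hecke algebra of the braid group}, arXiv:0906.5555.
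\bibitem[Kau87]{Kau87} L. Kauffman, {\it State models and the Jones polynomial}, Topology 26 (1987), 395--407.
\bibitem[Mor86]{Mor86} H. R. Morton, {\it Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.
\bibitem[Mur87]{Mur87} K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.
\bibitem[Thi87]{Thi87} M. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.
\bibitem[Tra98]{Tra98} P. Traczyk, {\it A new proof of Markov's braid theorem}, Banach Center Publ. 42 (1998), 409--419.
\bibitem[Vog90]{Vog90} P. Vogel, {\it Representation of links by braids: a new algorithm}, Comment. Math. Helv. 65 (1990), 104--113.
\bibitem[Yam87]{Yam87} S. Yamada, {\it The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. 89 (1987), 347--356.
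\bibitem[Yok92]{Yok92} Y. Yokota, {\it Polynomial invariants of positive links}, Topology 31 (1992), 805--811.
\end{thebibliography}

\end{document}
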